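\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tc}{\mathrm{T}^{\mathrm{c}}}
\newcommand{\nc}{\nabla^{\mathrm{c}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Zw}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\haken}{\mathbin{\lrcorner}}
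\newcommand{\bt}{\bar{\theta}}

\begin{document}
\title[Structure equations of $\W_3$-manifolds with parallel torsion]
{The structure equations of six-dimensional $\W_3$-manifolds with parallel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C28, 53C55}

\begin{abstract}
By a theorem of Alexandrov, Friedrich and Schoemann, a non-K\"ahler hermitian $6$-manifold of type $\W_3$ with parallel characteristic torsion and non-abelian restricted holonomy is locally a twistor space over a self-dual Einstein manifold or the Lie group $\SL(2,\C)$. We give a short proof, including the global statement for complete manifolds. In each case a part of the torsion is absorbed into the connection form, and the first structure equation then identifies the manifold. The same equation settles the case of a small isotropy group.
\end{abstract}
\maketitle
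\tableofcontents

\section{Introduction}
\noindent
Let $(M^6,g,\J)$ be a connected hermitian manifold with K\"ahler form $\Omega=g(\J\,\cdot\,,\cdot)$. Exactly one connection $\nc$ preserves $g$ and $\J$ and has a $3$-form as its torsion. It is called the \emph{characteristic} or \emph{Bismut connection}, and its torsion is (see \cite{Bismut}, \cite{FI})
\[
\Tc \ = \ d\Omega(\J\,\cdot\,,\J\,\cdot\,,\J\,\cdot\,)\, .
\]
The structure is of \emph{type $\W_3$}, or \emph{balanced}, if $\Omega\wedge d\Omega=0$. Equivalently, $\Tc$ lies in the space $\Lambda^3_{12}$ of real forms $\T$ of type $(2,1)+(1,2)$ with $\Omega\wedge\T=0$. Suppose that
\[
\nc\Tc \ = \ 0\, ,\qquad \Tc\ \neq\ 0\, .
\]
Then the restricted holonomy group of $\nc$ lies in $\G_{\Tc}$, the identity component of the stabilizer of $\Tc$ in $\U(3)$. The main classification of Alexandrov, Friedrich and Schoemann \cite[Theorems 4.4--4.6]{AFS} says that a non-abelian $\G_{\Tc}$ is $\U(2)$ or $\SO(3)$. In the first case a complete $M^6$ is the twistor space of a compact self-dual Einstein manifold of positive scalar curvature, with its standard complex structure and its non-K\"ahler Einstein metric. In the second case $M^6$ is locally isomorphic to $\SL(2,\C)$.

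\medskip\noindent
In \cite{AFS} the two groups are found from a $(12\times 9)$-matrix and a discussion of the subgroups of $\U(3)$. The case $\U(2)$ is reduced to the classification of nearly K\"ahler manifolds with reduced holonomy by Belgun and Moroianu \cite{BM}. Related results in higher dimensions, and local versions, are due to Nagy \cite{Nagy}, Alexandrov \cite{Alexandrov} and Stecker \cite{Stecker}. The case $\SO(3)$ rests on the work of Cleyton and Swann \cite{CS} and on the identification of a $9$-dimensional Lie algebra. A second approach, for compact manifolds, was given by Zhao and Zheng \cite{ZZ22}, \cite{ZZ25}. They diagonalize the torsion as in Zhou and Zheng \cite{ZhouZ} and go through the possible multiplicities of the diagonal entries. They then treat the case $\SO(3)$ by means of the Chern connection and the case $\U(2)$ by means of Fano threefolds.

\medskip\noindent
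The purpose of this paper is a simpler proof. We borrow three ideas: the diagonal form of the torsion and the equations of its stabilizer (\cite{ZhouZ}, \cite{ZZ25}), the flatness of the Chern connection in the case $\SO(3)$ (\cite{ZZ25}), and the natural map into the twistor space of a leaf space in the case $\U(2)$ (\cite{BM}, \cite{Nagy}, \cite{Alexandrov}). The main saving is in the last case, which is the difficult one. We read the usual moving frame description of a twistor space (see \cite{JR}) backwards. The first structure equation of $\nc$ has three complex components. Two of them exhibit the Levi-Civita connection of a $4$-manifold, and \emph{the third one is the self-dual Einstein equation of this $4$-manifold}. Neither the Riemannian nor the characteristic curvature of $M^6$ has to be computed, and no nearly K\"ahler or algebraic geometry is involved. In the case $\SO(3)$, flatness follows from the lemma that expresses the uniqueness of the Levi-Civita connection.

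\medskip\noindent
First we determine the isotropy groups and write down the structure equations. Then we discuss the two non-abelian groups and arrive at the classification, Theorem \ref{main}. Only textbook results are used, except for one quotation that identifies the resulting twistor metric as the non-K\"ahler Einstein one. The last subsection is not needed for Theorem \ref{main}. It recovers the results on small isotropy groups, \cite[Theorems 4.7--4.9]{AFS}.

\section{The $\U(3)$-orbits in $\Lambda^3_{12}$}
\subsection{Three-forms and symmetric matrices}
Let $e_1,\dots,e_6$ be an orthonormal basis of $\R^6$ with $\J e_{2j-1}=e_{2j}$. We identify vectors with $1$-forms, abbreviate $e_{jk}=e_j\wedge e_k$, and call the column $\theta$ with entries $\theta_j=(e_{2j-1}+ie_{2j})/\sqrt2$ a \emph{unitary coframe}. Thus
\[
g(X,X)\ =\ 2\,|\theta(X)|^2\, ,\qquad \Omega\ =\ i\sum\theta_j\wedge\bt_j\, .
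\]
The triple $(j,k,l)$ always denotes a cyclic permutation of $(1,2,3)$, and $\hat\theta_j:=\theta_k\wedge\theta_l$. A real form of type $(2,1)+(1,2)$ is given by a complex $(3\times3)$-matrix $A$,
\[
\T\ =\ 2\operatorname{Re}\sum_{m,n}A_{mn}\,\bt_m\wedge\hat\theta_n\, .
\]
The $(3,2)$-part of $\Omega\wedge\T$ equals $-i\,\theta_1\wedge\theta_2\wedge\theta_3\wedge\sum A_{mn}\,\bt_m\wedge\bt_n$. Hence $\T\in\Lambda^3_{12}$ if and only if $A$ is symmetric. If $\theta$ is replaced by $u\theta$ with $u\in\U(3)$, then $\hat\theta$ becomes $\det(u)\,\bar u\,\hat\theta$, and therefore
\begin{equation}\label{action}
A\ \longmapsto\ \det(u)^{-1}\,uAu^t\, .
\end{equation}
Takagi's factorization \cite[Corollary 4.4.4]{HJ} states that, for a complex symmetric $A$, there is a unitary $u$ such that $uAu^t$ is the diagonal matrix of the singular values of $A$, in any prescribed order. Replacing $u$ by $u/\det(u)$ takes care of the scalar factor in \eqref{action}. So every orbit in $\Lambda^3_{12}$ contains a matrix
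\[
A\ =\ \diag(a_1,a_2,a_3)\, ,\qquad a_j\geq0\, .
\]

\subsection{The isotropy groups}
We write $\g_\T$ for the Lie algebra of $\G_\T$.

\begin{thm}\label{orbits}
Let $0\neq\T\in\Lambda^3_{12}$. Up to a positive factor and the action of $\U(3)$, its matrix is $\diag(a_1,a_2,a_3)$, where one of the following holds.
\begin{enumerate}
\item $(a_1,a_2,a_3)=(0,0,1)$. Then $\G_\T=\{\diag(u,\det u):u\in\U(2)\}\cong\U(2)$.
\item $(a_1,a_2,a_3)=(1,1,1)$. Then $\G_\T=\SO(3)\subset\U(3)$.
\item $a_1,a_2>0$, and $a_3\geq 0$ differs from both. Then $\G_\T$ is abelian of dimension at most two, and the third row of every matrix in $\g_\T$ vanishes.
\end{enumerate}
\end{thm}

\begin{proof}
Rank one gives (1), and rank two gives (3) with $a_3=0$. In rank three, either all $a_j$ agree or one of them differs from the other two. So the list is complete. By \eqref{action}, a matrix $B\in\un(3)$ lies in $\g_\T$ if and only if $BA+AB^t=\tr(B)A$, that is,
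\[
a_nB_{mn}\ =\ a_m\overline{B_{mn}}\quad(m\neq n)\, ,\qquad a_m\,(2B_{mm}-\tr B)\ =\ 0\, .
\]
In particular $B_{mn}=0$ whenever $a_m\ne a_n$. In case (1) the equations are $B_{13}=B_{23}=0$ and $B_{33}=B_{11}+B_{22}$. In case (2) they say that $B$ is real with zero diagonal. In case (3) they imply $B_{13}=B_{23}=0$, $B_{12}\in\R$ and $B_{11}=B_{22}=\frac12\tr B$, whence $B_{33}=0$. Such matrices form a $2$-dimensional abelian algebra.
\end{proof}

\section{The structure equations of the characteristic connection}
\subsection{Adapted coframes}
From now on $(M^6,g,\J)$ is connected and of type $\W_3$, with $\nc\Tc=0$ and $\Tc\ne0$. Choose a unitary coframe at a point and transport it parallelly. Near any point we obtain unitary coframes $\theta$ in which $\Tc$ is one fixed form $\T\in\Lambda^3_{12}$ with constant coefficients. We call them \emph{adapted}. In an adapted coframe $\nc=d+\varphi$, and $\nc\Tc=0$ means that the $1$-form $\varphi$ takes values in $\g_\T$.

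Let $Z_j,\bar Z_j$ be the frame dual to $\theta_j,\bt_j$. Since $\theta_j=g(\,\cdot\,,\bar Z_j)$, the first structure equation is
\begin{equation}\label{structure}
d\theta+\varphi\wedge\theta\ =\ \Theta\, ,\qquad \Theta_j\ =\ \bar Z_j\haken\T\, .
\end{equation}
For $A=\diag(a_1,a_2,a_3)$ we have
\begin{equation}\label{Theta}
\Theta_j\ =\ a_j\,\theta_k\wedge\theta_l+a_k\,\theta_k\wedge\bt_l+a_l\,\bt_k\wedge\theta_l\, .
\end{equation}
Replacing $g$ by $c^2g$ divides the $a_j$ by $c$. We always scale the metric so that $\T$ is the chosen normal form.

Conversely, suppose that a unitary coframe of an almost hermitian manifold satisfies \eqref{structure} with a constant $\T\in\Lambda^3_{12}$ and a $\g_\T$-valued $\varphi$. Then $d\theta$ has no $(0,2)$-part, so $\J$ is integrable. Moreover, $d+\varphi$ is a hermitian connection whose torsion is the parallel $3$-form $\T$. It is thus the characteristic connection, and the structure is of type $\W_3$.

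\subsection{Torsion-free connection forms}
We need two standard facts.

\begin{lem}\label{unique}
Let $\eta$ be a column of real or complex $1$-forms, pointwise linearly independent over $\R$ or $\C$ respectively. If $\chi=-\chi^t$ is a matrix of $1$-forms with $\chi\wedge\eta=0$, then $\chi=0$.
\end{lem}

\begin{proof}
Inserting a vector $V\in\ker\eta$ gives $\chi(V)=0$, so $\chi_{mn}=\sum_r c_{mnr}\,\eta_r$. The coefficients are skew in $m,n$ and symmetric in $n,r$. Hence they vanish.
\end{proof}

\begin{lem}\label{quotient}
Let $\eta$ be a pointwise surjective $1$-form with values in a euclidean space $\R^n$, and let $d\eta+\psi\wedge\eta=0$ for an $\so(n)$-valued $1$-form $\psi$. Then $\ker\eta$ is integrable. If $\pi$ is a submersion onto a manifold $N$ whose fibres are the leaves, then $\langle\eta,\eta\rangle=\pi^*h$ for a Riemannian metric $h$ on $N$. In the trivialization of $\pi^*TN$ defined by $\eta$, the pull-back of the Levi-Civita connection of $h$ is $d+\psi$.
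\end{lem}

\begin{proof}
Integrability is the theorem of Frobenius. For a vector field $V$ in $\ker\eta$ we have $\mathcal L_V\eta=-\psi(V)\eta$. Thus $\mathcal L_V\langle\eta,\eta\rangle=0$, and this tensor descends to $N$. The form $\psi'$ of the pulled back Levi-Civita connection is $\so(n)$-valued and satisfies $d\eta+\psi'\wedge\eta=0$. Lemma \ref{unique} gives $\psi'=\psi$.
\end{proof}

\section{The classification of $\W_3$-manifolds with parallel torsion}
\subsection{The isotropy group $\U(2)$}
We begin by fixing the conventions for twistor spaces (see \cite{AHS}). For an oriented Riemannian $4$-manifold $(N,h)$, the bundle $\so(TN)=\Lambda^2_+\oplus\Lambda^2_-$ is the sum of two ideals, each the centralizer of the other. The twistor space is the $2$-sphere bundle
\[
\Zw\ =\ \{I\in\Lambda^2_-\,:\,I^2=-\mathrm{Id}\}\, .
\]
The Levi-Civita connection splits a tangent vector at $I$ into a horizontal part $X\in TN$ and a vertical part $K\in\Lambda^2_-$ anticommuting with $I$. The standard almost complex structure and the canonical family of metrics are
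\[
\J_\Zw(X,K)\ =\ (IX,IK)\, ,\qquad |(X,K)|^2_{g_t}\ =\ h(X,X)+t\,|K|^2\, ,
\]
where $K^2=-|K|^2\,\mathrm{Id}$. The fibres of $(\Zw,g_t)$ have Gaussian curvature $1/t$. Let $R$ be the curvature tensor of $h$, and let
\[
R_0(X,Y)V\ =\ h(Y,V)X-h(X,V)Y
\]
be the tensor of constant curvature one. By the block decomposition of the curvature operator \cite[1.126--1.128]{Besse}, the $\Lambda^2_-$-valued part of $R-R_0$ consists of $W_-+(\mathrm{Scal}/12-1)\,\mathrm{Id}$ and the trace-free Ricci tensor. Therefore
\begin{equation}\label{SDE}
\text{every }(R-R_0)(X,Y)\text{ commutes with }\Lambda^2_-\quad\Longleftrightarrow\quad W_-=0\ \text{ and }\ \mathrm{Ric}=3h\, .
\end{equation}

Our model of a tangent space of $N$ is $\C^2$ with $\langle x,y\rangle=\sum(x_m\bar y_m+\bar x_my_m)$. The antilinear map
\[
\varepsilon(v_1,v_2)\ :=\ (\bar v_2,-\bar v_1)
\]
is skew, commutes with $\su(2)$ and satisfies $\varepsilon^2=-\mathrm{Id}$. Splitting endomorphisms into their complex linear and antilinear parts, we get
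\begin{equation}\label{so4}
\so(4)\ =\ \un(2)\oplus\C\,\varepsilon\, ,\qquad [B,z\varepsilon]\ =\ \tr(B)\,z\varepsilon\quad\text{for } B\in\un(2)\, .
\end{equation}
For the orientation opposite to the complex one, $\Lambda^2_+=\su(2)$ and $\Lambda^2_-=\R\,i\oplus\C\,\varepsilon$. The antilinear part of $R_0(x,y)$ is
\begin{equation}\label{R0}
v\ \longmapsto\ (y_1\bar v_1+y_2\bar v_2)\,x-(x_1\bar v_1+x_2\bar v_2)\,y\ =\ (x_1y_2-x_2y_1)\,\varepsilon(v)\, .
\end{equation}

\medskip\noindent
Now let $(a_1,a_2,a_3)=(0,0,1)$. Then $\varphi=\diag(\varphi',\tr\varphi')$ with a $\un(2)$-valued form $\varphi'$, and $\Theta=(-\theta_3\wedge\bt_2,\ \theta_3\wedge\bt_1,\ \theta_1\wedge\theta_2)^t$. We put
\[
\eta\ :=\ (\theta_1,\theta_2)^t\, ,\qquad \psi\ :=\ \varphi'+\theta_3\,\varepsilon\, .
\]
The form $\psi$ is $\so(4)$-valued, and \eqref{structure} turns into
\begin{align}
d\eta+\psi\wedge\eta\ &=\ 0\, ,\label{first}\\
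d\theta_3+\tr\varphi'\wedge\theta_3\ &=\ \theta_1\wedge\theta_2\, .\label{second}
\end{align}
The complex line $\ker\eta$ corresponds to the image of $A$. By \eqref{action} it does not depend on the adapted coframe, and by \eqref{first} it is tangent to a foliation of $M^6$. Let $U$ be an open set on which the leaves are the fibres of a submersion $\pi:U\to N$ onto a $4$-manifold. Every point has such a neighbourhood. Lemma \ref{quotient} provides a metric $h$ on $N$ whose Levi-Civita connection pulls back to $d+\psi$.

For $p\in U$, the complex structure $\J$ induces an orthogonal complex structure $I(p)$ on $T_{\pi(p)}N=T_pM^6/\ker\eta$. As the fibres are connected, we can orient $N$ so that every $I(p)$ lies in $\Lambda^2_-$. This defines a map $I:U\to\Zw$ over $N$. In the trivialization $\eta$ it is the constant $i$, with covariant derivative $[\psi,i]=-2i\,\theta_3\,\varepsilon$. So the horizontal and vertical parts of its differential are
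\begin{equation}\label{dI}
dI\ =\ (\eta,\ -2i\,\theta_3\,\varepsilon)\, .
\end{equation}
This is complex linear, and $|dI(X)|^2_{g_{1/2}}=2|\eta(X)|^2+2|\theta_3(X)|^2=g(X,X)$. Hence
\[
I\,:\,(U,g,\J)\ \longrightarrow\ (\Zw,g_{1/2},\J_\Zw)
\]
is a holomorphic local isometry.

Next we interpret \eqref{second}. Since $\pi^*R=d\psi+\psi\wedge\psi$, formulas \eqref{so4} and \eqref{R0} show that the antilinear part of $\pi^*(R-R_0)$ is
\begin{equation}\label{key}
\big(d\theta_3+\tr\varphi'\wedge\theta_3-\theta_1\wedge\theta_2\big)\,\varepsilon\, .
\end{equation}
Thus \eqref{second} says precisely that the values of $R-R_0$ at $\pi(p)$ commute with $I(p)$. When $p$ runs through a fibre of $\pi$, the $I(p)$ fill a non-empty open subset of the twistor sphere, and so they span $\Lambda^2_-$. By \eqref{SDE}, $N$ is self-dual and $\mathrm{Ric}=3h$.

Finally, let $g$ be complete. Then the leaves are complete surfaces. They are oriented by $\J$, and they have curvature $2$ by the local result. Hence they are $2$-spheres. By Reeb's stability theorem \cite[Section 2.3]{MM}, a foliation with compact simply connected leaves is a fibre bundle over its leaf space. So we may take $U=M^6$. On each fibre $I$ is a local isometry between $2$-spheres and therefore bijective. Consequently $I:M^6\to\Zw$ is a holomorphic isometry. The base $N$ of the Riemannian submersion $\pi$ is complete, and it is compact by Myers' theorem. This proves

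\begin{thm}\label{twistor}
If $\G_{\Tc}=\U(2)$, then, up to scale, $(M^6,g,\J)$ is locally isomorphic to the twistor space $(\Zw,g_{1/2},\J_\Zw)$ of a self-dual $4$-manifold $(N,h)$ with $\mathrm{Ric}=3h$. If $g$ is complete, the isomorphism is global and $N$ is compact.
\end{thm}

\noindent
Every such twistor space occurs. Indeed, trivialize the pull-back of $TN$ to $\Zw$ locally and isometrically so that the tautological complex structure becomes $i$. Let $\eta$ be the differential of the projection, and define $\varphi'$ and $\theta_3$ by splitting the Levi-Civita form as $\psi=\varphi'+\theta_3\,\varepsilon$. Formula \eqref{dI} for the identity map of $\Zw$ shows that $(\eta,\theta_3)$ is a unitary coframe of $(g_{1/2},\J_\Zw)$. Equation \eqref{first} holds because $\psi$ is torsion-free, and \eqref{second} follows from \eqref{SDE} and \eqref{key}.

\begin{NB}\label{Einstein}
Over a self-dual manifold with $\mathrm{Ric}=3h$, the metric $g_t$ is Einstein exactly for $t=1$ and $t=1/2$, and it is K\"ahler exactly for $t=1$ (see \cite{FK}, \cite{FG}). So $g_{1/2}$ is the unique non-K\"ahler Einstein metric of the family, which is how it is described in \cite{AFS}.
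\end{NB}

\begin{NB}
The compact twistor spaces in question are $\C\mathbb P^3$ and the flag manifold $\mathrm F(1,2)$ (see \cite{FK}, \cite{Hitchin}). The statement of \cite[Theorem 1.1]{ZZ25} lists only the flag manifold. The construction above shows that $\C\mathbb P^3$ occurs too, in agreement with \cite{Alexandrov} and \cite{AFS}.
\end{NB}

\subsection{The isotropy group $\SO(3)$}
Let $(a_1,a_2,a_3)=(1,1,1)$. For $\C^3$-valued forms we use the cross product $(\alpha\times\gamma)_j=\alpha_k\wedge\gamma_l-\alpha_l\wedge\gamma_k$. Since $\varphi$ is $\so(3)$-valued, it acts as $\alpha\times$ for an $\R^3$-valued $1$-form $\alpha$. Formula \eqref{Theta} becomes
\[
\Theta\ =\ \tfrac12\,\theta\times\theta+\bt\times\theta\ =\ (\theta+\bt)\times\theta-\tfrac12\,\theta\times\theta\, .
\]
The form $\beta:=\alpha-\theta-\bt$ is again \emph{real}. It defines an $\SO(3)$-connection $D=d+\beta\times$, which is in fact the Chern connection, and \eqref{structure} reads
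\begin{equation}\label{Chern}
D\theta\ =\ -\tfrac12\,\theta\times\theta\, .
\end{equation}
Let $F=d\beta+\frac12\beta\times\beta$ be its curvature. Applying $D$ once more and using the Jacobi identity, we find
\[
F\times\theta\ =\ -D\theta\times\theta\ =\ \tfrac12\,(\theta\times\theta)\times\theta\ =\ 0\, .
\]
Inserting $\bar Z_j$ gives $(\bar Z_j\haken F)\times\theta=0$, so $\bar Z_j\haken F=0$ by Lemma \ref{unique}. As $F$ is real, $Z_j\haken F=0$ as well. Thus $D$ is flat. After rotating $\theta$ by a local $\SO(3)$-valued function we have $\beta=0$, and \eqref{Chern} is the Maurer--Cartan equation of the Lie algebra
\[
(\C^3,\times)\ =\ \su(2)\otimes\C\ =\ \mathfrak{sl}(2,\C)\, .
\]
Hence $\theta$ is locally the pull-back of the Maurer--Cartan form under a map into $\SL(2,\C)$ (see \cite[Chapter 3]{Sharpe}). Because $\theta$ is a unitary coframe, this map is a holomorphic local isometry for the left invariant metric given by $2|v|^2$. On matrices $X\in\mathfrak{sl}(2,\C)$ this quadratic form is a multiple of $\tr(X\bar X^t)$. We have shown

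\begin{thm}\label{SL}
If $\G_{\Tc}=\SO(3)$, then, up to scale, $(M^6,g,\J)$ is locally isomorphic to the complex Lie group $\SL(2,\C)$ with the left invariant metric $\operatorname{Re}\tr(X\bar Y^t)$.
\end{thm}

\noindent
This structure occurs as well, since the Maurer--Cartan form $\theta$ and $\alpha:=\theta+\bt$ solve \eqref{structure}. Theorems \ref{orbits}, \ref{twistor} and \ref{SL}, together with Remark \ref{Einstein}, give the classification.

\begin{thm}[Alexandrov, Friedrich, Schoemann]\label{main}
Let $(M^6,g,\J)$ be a connected, non-K\"ahler hermitian manifold of type $\W_3$ with $\nc\Tc=0$. Suppose that $\G_{\Tc}$ is non-abelian. This holds if $\dim\G_{\Tc}\geq3$, and also if the restricted holonomy group of $\nc$ is non-abelian. Then, up to scale, exactly one of the following is true.
\begin{enumerate}
\item $\G_{\Tc}=\U(2)$, and $M^6$ is locally isomorphic to the twistor space of a self-dual Einstein $4$-manifold of positive scalar curvature, with its standard complex structure and the non-K\"ahler Einstein metric of the canonical family. If $M^6$ is complete, it is globally such a twistor space, over a compact base.
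\item $\G_{\Tc}=\SO(3)$, and $M^6$ is locally isomorphic to $\SL(2,\C)$ with the left invariant hermitian structure of Theorem \ref{SL}.
\end{enumerate}
Conversely, all these spaces are of type $\W_3$ and have parallel characteristic torsion with the stated isotropy group.
\end{thm}

\subsection{Abelian isotropy groups}
In the remaining case (3) of Theorem \ref{orbits}, a single differentiation determines the torsion. The same differentiation is carried out case by case in \cite[Section 2]{ZZ25}.

\begin{prop}
If $\G_{\Tc}$ is abelian, then $a_1=a_2$, $a_3=0$ and $\dim\G_{\Tc}=2$. Moreover, whatever the isotropy group, $\nc$ is not flat.
\end{prop}

\begin{proof}
Rotating $\theta$ by a $\G_\T$-valued function, we may assume that $\varphi$ vanishes at a given point. There $d\theta=\Theta$, and \eqref{Theta} yields
\begin{align*}
d\Theta_3\ &=\ \Theta_1\wedge(a_3\theta_2+a_1\bt_2)+a_2\,\bar\Theta_1\wedge\theta_2-(a_3\theta_1+a_2\bt_1)\wedge\Theta_2-a_1\,\theta_1\wedge\bar\Theta_2\\
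&=\ \theta_3\wedge\big((a_3^2+a_1^2-a_2^2)\,\theta_1\wedge\bt_1+(a_3^2-a_1^2+a_2^2)\,\theta_2\wedge\bt_2\big)\, .
\end{align*}
If $\G_{\Tc}$ is abelian, the third row of $\varphi$ vanishes identically, so $\Theta_3=d\theta_3$ is closed. This forces $a_3=0$ and $a_1=a_2$. The equations in the proof of Theorem \ref{orbits} then have a $2$-dimensional space of solutions. If $\nc$ were flat, we could take $\varphi\equiv0$. All three $\Theta_j$ would be closed, and the cyclic permutations of the formula would give $a_1=a_2=a_3=0$.
\end{proof}

\noindent
A convenient representative of this orbit is $\T=(e_{12}-e_{34})\wedge e_5$. The only non-zero entries of its matrix are $A_{12}=A_{21}=i/\sqrt2$, so its singular values are indeed proportional to $(1,1,0)$. The $2$-dimensional group $\G_\T$ consists of the rotations of the $(e_1,e_2)$-plane and the $(e_3,e_4)$-plane. We may therefore write
\[
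\varphi\ =\ i\,\diag(e_5-\rho_1,\ -e_5-\rho_2,\ 0)
\]
with real $1$-forms $\rho_1,\rho_2$. Then \eqref{structure} becomes
\[
d\theta_1=i\rho_1\wedge\theta_1\, ,\qquad d\theta_2=i\rho_2\wedge\theta_2\, ,\qquad de_5=e_{12}-e_{34}\, ,\qquad de_6=0\, .
\]
By Lemma \ref{quotient}, the first two equations define local submersions onto oriented Riemannian surfaces $(\Sigma_1,h_1)$ and $(\Sigma_2,h_2)$. Their area forms pull back to $e_{12}$ and $e_{34}$, and their Gaussian curvatures satisfy $d\rho_1=K_1e_{12}$ and $d\rho_2=K_2e_{34}$. Let $\lambda_1,\lambda_2$ be local primitives of the area forms. The last two equations say that locally
\[
e_5\ =\ dx+\lambda_1-\lambda_2\, ,\qquad e_6\ =\ dy
\]
for some functions $x,y$. Together with the two submersions, these functions give a local diffeomorphism into $\Sigma_1\times\Sigma_2\times\R^2$. Conversely, any two surfaces lead to a solution of the four equations. The curvature of $\nc$ is
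\begin{equation}\label{curv}
d\varphi\ =\ i\,\diag\big((1-K_1)\,e_{12}-e_{34},\ \ -e_{12}+(1-K_2)\,e_{34},\ \ 0\big)\, .
\end{equation}
The forms $e_{12}$ and $e_{34}$ are $\nc$-parallel, so this curvature is parallel if and only if $K_1$ and $K_2$ are constant. On a naturally reductive hermitian space, $\nc$ is the canonical connection by uniqueness, and its torsion and curvature are parallel. We conclude:

\begin{thm}
Up to scale, the $\W_3$-manifolds with parallel torsion and abelian $\G_{\Tc}$ are locally the spaces $\Sigma_1\times\Sigma_2\times\R^2$ with
\[
g=h_1+h_2+(dx+\lambda_1-\lambda_2)^2+dy^2\, ,\qquad \Omega=d\lambda_1+d\lambda_2+(dx+\lambda_1-\lambda_2)\wedge dy\, .
\]
For the naturally reductive ones, both surfaces have constant curvature.
\end{thm}

\begin{NB}
For constant $K_1,K_2$, the form $\T$ and the curvature \eqref{curv} are those of the two-parameter family in \cite[Example 4.2]{AFS}, with $\mathrm R^1_{12}=1-K_1$ and $\mathrm R^2_{34}=1-K_2$. So we recover \cite[Theorem 4.9]{AFS}. Without the assumption of homogeneity, this orbit type has been studied by Schoemann \cite{Schoemann} and, under the name \emph{middle type}, by Zhao and Zheng \cite{ZZ25}.
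\end{NB}

\begin{thebibliography}{99}
\bibitem{Alexandrov}
B. Alexandrov, \emph{$\mathrm{Sp}(n)\U(1)$-connections with parallel totally skew-symmetric torsion}, J. Geom. Phys. 57 (2006), 323--337.
\bibitem{AFS}
B. Alexandrov, Th. Friedrich and N. Schoemann, \emph{Almost hermitian $6$-manifolds revisited}, J. Geom. Phys. 53 (2005), 1--30.
\bibitem{AHS}
M.F. Atiyah, N.J. Hitchin and I.M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.
\bibitem{BM}
F. Belgun and A. Moroianu, \emph{Nearly K\"ahler $6$-manifolds with reduced holonomy}, Ann. Global Anal. Geom. 19 (2001), 307--319.
\bibitem{Besse}
A.L. Besse, \emph{Einstein manifolds}, Springer 1987.
\bibitem{Bismut}
J.-M. Bismut, \emph{A local index theorem for non-K\"ahler manifolds}, Math. Ann. 284 (1989), 681--699.
\bibitem{CS}
R. Cleyton and A. Swann, \emph{Einstein metrics via intrinsic or parallel torsion}, Math. Z. 247 (2004), 513--528.
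\bibitem{FG}
Th. Friedrich and R. Grunewald, \emph{On the first eigenvalue of the Dirac operator on $6$-dimensional manifolds}, Ann. Global Anal. Geom. 3 (1985), 265--273.
\bibitem{FI}
Th. Friedrich and S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002), 303--336.
\bibitem{FK}
Th. Friedrich and H. Kurke, \emph{Compact four-dimensional self-dual Einstein manifolds with positive scalar curvature}, Math. Nachr. 106 (1982), 271--299.
\bibitem{Hitchin}
N. Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. (3) 43 (1981), 133--150.
\bibitem{HJ}
R.A. Horn and C.R. Johnson, \emph{Matrix analysis}, Cambridge University Press 1985.
\bibitem{JR}
G.R. Jensen and M. Rigoli, \emph{Twistor and Gauss lifts of surfaces in four-manifolds}, Contemp. Math. 101 (1989), 197--232.
\bibitem{MM}
I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press 2003.
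\bibitem{Nagy}
P.-A. Nagy, \emph{On nearly-K\"ahler geometry}, Ann. Global Anal. Geom. 22 (2002), 167--178.
\bibitem{Schoemann}
N. Schoemann, \emph{Almost hermitian structures with parallel torsion}, J. Geom. Phys. 57 (2007), 2187--2212.
\bibitem{Sharpe}
R.W. Sharpe, \emph{Differential geometry}, Graduate Texts in Mathematics 166, Springer 1997.
\bibitem{Stecker}
L. Stecker, \emph{Canonical submersions in nearly K\"ahler geometry}, arXiv:2211.14012.
\bibitem{ZZ22}
Q. Zhao and F. Zheng, \emph{On Hermitian manifolds with Bismut-Strominger parallel torsion}, arXiv:2208.03071.
\bibitem{ZZ25}
Q. Zhao and F. Zheng, \emph{On balanced Hermitian threefolds with parallel Bismut torsion}, arXiv:2506.15141.
\bibitem{ZhouZ}
W. Zhou and F. Zheng, \emph{Hermitian threefolds with vanishing real bisectional curvature}, Sci. Sinica Math. 52 (2022), 757--764; arXiv:2103.04296.
\end{thebibliography}
\end{document}
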